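\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,indentfirst}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{\bf Higgs and confined regimes of Yang-Mills $+$ Higgs theories restricted to the exact Gribov region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gribov restriction of a Yang-Mills $+$ Higgs theory is usually studied with a quadratic action and a second-order approximation to the horizon. We keep the quadratic action but impose positivity of the full Faddeev-Popov operator, for any compact non-Abelian group and any Higgs representation, in three dimensions without a cutoff and in four dimensions with one. We prove that no first-order transition occurs as the Higgs condensate varies, and that only central unbroken generators keep a massless pole. When all unbroken generators are central, the propagator differs from the Yukawa form by $\exp[-(S_*+o(1))/g^2]$, where $S_*/g^2$ is the least action on the horizon. Otherwise the difference in three dimensions is of order $g^6$, however large the condensate. In three dimensions the K\"all\'en-Lehmann representation fails at every coupling. We also solve the second-order problem for all groups, which corrects the known phase diagrams of the adjoint $SU(2)$ and electroweak models.
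\end{abstract}

\section{Introduction}

How a gauge theory with scalar matter passes from confinement to the Higgs mechanism is an old non-perturbative question, whose lattice formulation goes back to Fradkin and Shenker \cite{FS}. In the Landau gauge it can be approached by restricting the functional integral to the Gribov region $\Omega$, where the Faddeev-Popov operator is positive \cite{Gribov,Zw89,Pereira}. A Yukawa propagator then signals the Higgs regime, and a propagator without a positive spectral representation is read as a sign of confinement.

Capri et al.\ carried out this programme for $SU(2)$ and $SU(2)\times U(1)$ \cite{C3,C4,E3,E4}, and Justo et al.\ collected the results in \cite{Justo}. They freeze the Higgs field, keep the quadratic action, and replace $\Omega$ by Gribov's second-order no-pole condition. Among their findings are a weak-coupling region where the restriction has no effect, a jump of the vacuum energy in the four-dimensional adjoint model, and an electroweak region with an unmodified photon. A Chern-Simons term was recently added for $SU(2)$ at the same order \cite{Azevedo}. For the exact region, the closest results we know are the ellipsoidal bound of Dell'Antonio and Zwanziger \cite{DZ,Zw12} and the infrared bounds of Maas and Zwanziger \cite{MZ}. They hold for any action, and therefore do not distinguish the regimes.

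Here we remove the approximation made on $\Omega$ and the restriction on the group. The action remains the quadratic one of \cite{Justo}, so we make no claim about the interacting theory. Let $\fh$ be the unbroken algebra and $\fz$ the centre of the gauge algebra. Let $\E$ be the vacuum energy density caused by the restriction, and $\Delta$ the momentum integral of the relative change of the propagator, both defined in \eqref{defs}. We prove the following in the thermodynamic limit.
\begin{itemize}
\item[(i)] $\E$ is continuously differentiable in the Higgs condensate $\nu>0$.
\item[(ii)] The massless poles that survive are exactly those along $\fh\cap\fz$.
\item[(iii)] $\Delta>0$ for all couplings. In $d=3$ the propagator never has a K\"all\'en-Lehmann representation.
\item[(iv)] If $\fh\subset\fz$, then $g^2\ln\E$ and $g^2\ln\Delta$ both tend to $-S_*$ as $g\to0$ at fixed gauge boson masses. The constant $0<S_*<\infty$ is given by \eqref{Sstar}.
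\item[(v)] If $\fh\not\subset\fz$ and $d=3$, then $\E$ and $\Delta$ both lie between $cg^6$ and $Cg^6$, with positive constants independent of $g$ and $\nu$.
\end{itemize}
Statement (ii) is a short extension of \cite{DZ,Zw12}. The others are, to our knowledge, new.

Section \ref{setup} defines the model, and section \ref{exact} proves (i)--(v). In section \ref{nopole} we solve the no-pole problem for an arbitrary group. Section \ref{models} applies the solution to the models of \cite{Justo} and explains why two of the findings quoted above conflict with (i) and (ii). We conclude in section \ref{concl}.

\section{The Gribov region of a Yang-Mills $+$ Higgs theory}\label{setup}

\subsection{The model}

Let $G$ be compact and connected, with Lie algebra $\fg=\fz\oplus\fs$ of dimension $n$, where $\fs\neq0$ is semisimple. We fix an invariant scalar product and absorb the ratios of the couplings of the simple factors into the bracket, leaving one coupling $g$. A frozen Higgs field in any representation gives a mass matrix $M^2=m^2N\ge0$ with kernel $\fh$. Here $N$ is a fixed matrix and $m\propto g\nu$. We take $g$ and $m$ as the independent parameters.

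On a torus of volume $V=L^d$, with $d=3,4$, the transverse gauge field and its action are
\begin{equation}
A_\mu(x)=V^{-1/2}\sum_{0<|p|\le\Lambda}\tilde A_\mu(p)e^{ipx},\qquad
S_0=\frac12\sum_p\tilde A_\mu^\dagger\,(p^2+M^2)\,\tilde A_\mu .
\end{equation}
The weight $e^{-S_0}$ defines a finite-dimensional Gaussian probability $P$, with propagator $D_0=(p^2+M^2)^{-1}$. The Gribov region is
\begin{equation}
\Omega=\{A:\ \|\partial\psi\|^2+g\,Q_A(\psi)\ge0\ \text{ for all }\psi\},\qquad
Q_A(\psi)=\int A_\mu\cdot[\psi,\partial_\mu\psi],
\end{equation}
where $\psi$ runs over all smooth $\fg$-valued functions and $\|\cdot\|$ is the $L^2$ norm. It is closed and convex \cite{Zw82}, and invariant under translations and global rotations.

We condition $P$ on $\Omega$. By translation invariance, the conditioned field has zero mean and its covariance is diagonal in momentum. We call it $D(p)$, a matrix in colour and transverse polarization. The symbol $\Tr$ runs over both indices, and $\tr$ over colour only. With $\int_p=V^{-1}\sum_p$, we define
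\begin{equation}\label{defs}
\E=-\frac1V\ln P(\Omega),\qquad \Delta=\int_p\Tr\,(1-D_0^{-1}D).
\end{equation}

The thermodynamic limit is $L\to\infty$ at fixed $\Lambda$ in $d=4$, and $L,\Lambda\to\infty$ in any manner in $d=3$. Then $\int_p$ becomes $\int d^dp/(2\pi)^d$. There are at most $CVk^d$ momenta with $0<|p|\le k$, so sums of positive, radially decreasing functions are bounded by a constant times their integrals. This justifies all the limits of Riemann sums below.

We shall see that $\E$ is bounded and that $0\le D\le D_0$. Hence $\E$ converges, and $D$ converges weakly, along subsequences. Our statements hold for every such limit. In (iii)--(v), $\Delta$ is computed from the limiting propagator. Its integrand is non-negative, so it is at most the lower limit of the finite-volume values.

\subsection{Two properties of the Gribov region}

We first write $A$ through a stream tensor, a standard device for divergence-free drifts (see e.g.\ \cite{MV}). With $h_{\mu\nu}=(-\partial^2)^{-1}(\partial_\mu A_\nu-\partial_\nu A_\mu)$ one has $A_\mu=\partial_\nu h_{\mu\nu}$. Integration by parts gives $Q_A(\psi)=Q_A(\psi,\psi)$ for the symmetric form
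\begin{equation}\label{stream}
Q_A(\psi,\eta)=\int h_{\mu\nu}\cdot[\partial_\mu\psi,\partial_\nu\eta],\qquad
|Q_A(\psi,\eta)|\le C_1\int|h|\,|\partial\psi|\,|\partial\eta| .
\end{equation}
In particular, $C_1g\sup|h|\le1$ implies $A\in\Omega$.

We also need the ellipsoidal bound \cite{DZ,Zw12} for a general group. Let $\fs_i$ be the simple ideals, with dimensions $n_i$ and characters $\chi_i$, and put $c_0=1/\sum_in_i^2$. Then $w=1-c_0\sum_in_i\chi_i$ is non-negative on $G$. The $\fs_i$ are absolutely irreducible and inequivalent, so Schur orthogonality gives $\int_Gw=1$ and $\int_Gw\Ad=-c_0$ on $\fs$. The centre drops out of $Q_A$. Averaging the rotated copies of $A\in\Omega$ with weight $w$ thus shows that $-c_0A\in\Omega$, whence $g|Q_A(\psi)|\le\|\partial\psi\|^2/c_0$.

It follows that the symmetric operator $(-\partial^2)^{-1/2}\,g[A_\mu,\partial_\mu\,\cdot\,]\,(-\partial^2)^{-1/2}$, acting on functions of zero mean, has norm at most $1/c_0$. Apply it to $V^{-1/2}e^{ikx}u$, with $u\in\fg$ a unit vector and $k$ the smallest non-zero momentum along the axis $\mu$. This gives, without summing over $\mu$,
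\begin{equation}\label{formfactor}
g^2\int_p\frac{|[\tilde A_\mu(p),u]|^2}{(p+k)^2}\le c_0^{-2}.
\end{equation}
The term $p=-k$ is absent by transversality. We use $(p+k)^2\le4p^2$ and sum over $\mu$ and over an orthonormal basis of vectors $u$. With $P_\fs$ the projector on $\fs$, we obtain $g^2\int_p|P_\fs\tilde A|^2/p^2\le C_0$ throughout $\Omega$, and so
\begin{equation}\label{ell}
\int_p\frac{\Tr P_\fs D}{p^2}\le\frac{C_0}{g^2}.
\end{equation}
The constants $C_0$ and $C_1$ depend only on $\fg$ and $d$.

\subsection{Inequalities for Gaussian measures}

We use the following known facts about a centred Gaussian measure $P$ with covariance $\mathcal C$.
\begin{itemize}
\item[(G1)] Marginals of log-concave functions are log-concave \cite{Prekopa}.
\item[(G2)] After conditioning on a convex set, $\mathrm{Var}f\le\langle\nabla f\cdot\mathcal C\,\nabla f\rangle$ \cite{BL}.
\item[(G3)] A probability on $\mathbb R$ with a log-concave density relative to a Gaussian is the image of that Gaussian under a non-decreasing 1-Lipschitz map \cite{Caff}.
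\item[(G4)] For closed symmetric convex sets, $P(\bigcap_iK_i)\ge\prod_iP(K_i)$ \cite{Royen}.
\item[(G5)] If a seminorm $F$ is a supremum of linear functionals of variance at most $s^2$, then $P(F>\langle F\rangle+t)\le e^{-t^2/2s^2}$ for $t>0$ (Borell's inequality \cite{AT}).
\item[(G6)] If a stationary Gaussian field obeys $\langle|h(x)-h(y)|^2\rangle\le a|x-y|$, then on a cube of side $R$ one has $\langle\sup|h|\rangle\le\langle|h|^2\rangle^{1/2}+C\sqrt{aR}$ (Dudley's bound \cite{AT}).
\end{itemize}

\section{The exact restriction}\label{exact}

\subsection{The vacuum energy and the order of the transition}\label{vac}

Let us first bound $\E$. Inserting the factor $\exp(-\frac12\gamma^4\sum_p|\tilde A|^2/p^2)\le1$ into the integral over $\Omega$ gives
\begin{equation}
P(\Omega)\ge\exp\Big[-\frac{n(d-1)V}{2}\int_p\ln\Big(1+\frac{\gamma^4}{p^4}\Big)\Big]\,P_\gamma(\Omega),
\end{equation}
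where $P_\gamma$ is Gaussian with propagator $(p^2+M^2+\gamma^4/p^2)^{-1}$. Under $P_\gamma$ the spectral density of $h$ is at most $C/(p^4+\gamma^4)$. In $d=3$ this implies $\langle|h|^2\rangle\le C/\gamma$ and $\langle|h(x)-h(y)|^2\rangle\le C|x-y|$, uniformly in $L$, $\Lambda$ and $M^2$.

Tile the torus with cubes of side between $1/\gamma$ and $2/\gamma$. By (G6), $\langle\sup|h|\rangle\le C\gamma^{-1/2}$ on each cube. Take $\gamma=Kg^2$ with $K$ a large constant. By Markov's inequality, the condition $C_1g\sup|h|\le1$ holds on a given cube with probability at least $1/2$. Then (G4) and \eqref{stream} give $P_\gamma(\Omega)\ge2^{-V\gamma^3}$, so that
\begin{equation}\label{g6}
\E\le Cg^6\qquad(d=3).
\end{equation}
In $d=4$ one has $\langle\sup|h|\rangle\le C\Lambda^2/\gamma^2$ for $\gamma\ge\Lambda$, and the same argument bounds $\E$ uniformly in $L$ and $M^2$.

Next, (G2) applied to linear functions gives
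\begin{equation}\label{DleD0}
D(p)\le D_0(p).
\end{equation}
Consider now $Y=\frac12\int A_\mu\cdot NA_\mu=\partial S_0/\partial m^2$. Differentiating \eqref{defs} twice gives
\[
V\frac{\partial^2\E}{\partial(m^2)^2}=\mathrm{Var}_0Y-\mathrm{Var}_\Omega Y,
\]
the difference between the free and the conditioned variance. The free one equals $\frac V2\int_p\Tr(ND_0)^2$. By (G2) and \eqref{DleD0}, $\mathrm{Var}_\Omega Y\le V\int_p\Tr(ND_0ND)\le2\,\mathrm{Var}_0Y$. Therefore
\begin{equation}\label{second}
\Big|\frac{\partial^2\E}{\partial(m^2)^2}\Big|\le\frac12\int_p\Tr(ND_0)^2 .
\end{equation}
The right side stays bounded in the thermodynamic limit, locally uniformly in $m>0$. By the Arzel\`a-Ascoli theorem, every limit of $\E$ has a locally Lipschitz derivative. This proves (i).

We shall also need a relation between $\Delta$ and $\E$. At coupling $g/r$ the Gribov region is $r\Omega$. Rescaling the integration variables gives $\partial_r\ln P(r\Omega)|_{r=1}=V\Delta$. The set $\{(r,A):r>0,\ A\in r\Omega\}$ is convex, so $\ln P(r\Omega)$ is concave in $r$ by (G1). Comparing $r=1$ with $r=1/\lambda$ and using $\E\ge0$, we find in finite volume
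\begin{equation}\label{DeltaE}
\Delta(g)\le\frac{\lambda}{\lambda-1}\,\E(\lambda g),\qquad\lambda>1 .
\end{equation}

\subsection{The gluon propagator}\label{prop}

Let $\Pi$ be the projector on $\fh\cap\fz$. The components $\Pi A$ are independent of the others and do not enter $Q_A$, so their propagator remains $1/p^2$. The kernel of $P_\fs+M^2$ is $\fh\cap\fz$, so $1-\Pi\le C(P_\fs+M^2)$. Moreover $\Tr M^2D\le n(d-1)$ by \eqref{DleD0}. Together with \eqref{ell}, this gives
\begin{equation}
\int_{|p|<1}d^dp\,\frac{\Tr(1-\Pi)D}{p^2}<\infty .
\end{equation}
A massless pole in the remaining components would make this integral diverge, since $d\le4$. This proves (ii).

We now show that the propagator always changes. Take a compactly supported $\psi$ on $\mathbb R^d$ with $\|\partial\psi\|=1$. Let $\hat\jmath$ be the transverse part of the Fourier transform of $j_\mu=[\psi,\partial_\mu\psi]$. The free variance of $Q=Q_A(\psi)$ is
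\begin{equation}
v(\psi)=\int_p\hat\jmath^{\,\dagger}D_0\,\hat\jmath .
\end{equation}
The curl of $j$ is $2[\partial_\mu\psi,\partial_\nu\psi]$, which can be made non-zero because $\fs\ne0$. Its Fourier transform is analytic, so $v(\psi)>0$ for such $\psi$, also with a cutoff.

In the conditioned measure $Q$ has zero mean and $Q\ge-1/g$. By (G1) and (G3) it has the law of $T(Z)$, where $Z$ is Gaussian of variance $v$ and both $T(Z)$ and $Z-T(Z)$ are non-decreasing in $Z$. Two non-decreasing functions of one variable have non-negative covariance. Hence $v-\mathrm{Var}\,T(Z)\ge\langle(Z-T(Z))^2\rangle$. When $Z<-1/g$ we have $T(Z)-Z\ge|Z|-1/g$. Therefore
\begin{equation}\label{deficit}
\int_p\hat\jmath^{\,\dagger}(D_0-D)\,\hat\jmath\ \ge\ \int_{1/g}^\infty\frac{dz}{\sqrt{2\pi v}}\,\Big(z-\frac1g\Big)^2e^{-z^2/2v}>0 .
\end{equation}
Since $\hat\jmath$ is bounded and decays rapidly, \eqref{deficit} survives the thermodynamic limit. Thus $\Delta>0$, which is the first half of (iii).

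\subsection{The Higgs regime}\label{higgs}

Suppose that $\fh\subset\fz$. The massless fields then decouple, and we may assume $M^2>0$. Constants in this subsection may depend on $M^2$, and on $\Lambda$ if $d=4$. The spectral density of $h$ under $P$ is at most $C/[p^2(p^2+1)]$, so $h$ has bounded variance and (G6) applies. In the thermodynamic limit define
\begin{equation}\label{Sstar}
S_*=\inf\Big\{\frac1{2v(\psi)}:\ \psi\in C_c^\infty(\mathbb R^d,\fg),\ \|\partial\psi\|=1\Big\}.
\end{equation}
It is finite because some $v(\psi)$ is positive. It is positive because \eqref{stream} gives $v\le C_1^2\langle|h|^2\rangle$. The minimum of $S_0$ on the half-space $gQ_A(\psi)\le-1$ is $1/(2g^2v)$, so $S_*/g^2$ is the infimum of the action on the horizon.

\subsubsection{The lower bound}

The left side of \eqref{deficit} is at most $\sup|\hat\jmath|^2\,\|M^{-2}\|\,\Delta$. The right side is $\exp[-(1+o(1))/(2vg^2)]$ as $g\to0$. Optimizing over $\psi$ gives $\liminf g^2\ln\Delta\ge-S_*$. By \eqref{DeltaE}, $\liminf g^2\ln\E\ge-\lambda^2S_*$ for every $\lambda>1$, so the same bound holds for $\E$.

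\subsubsection{The upper bound}

The condition $A\in\Omega$ is non-local. We shall deduce it from local conditions, each of which fails with nearly the probability $e^{-S_*/g^2}$ or less. Fix $0<\delta<1/4$ and two lengths $R\ll R'$.

Let $\rho$ be a smooth probability density supported in the unit ball, with $0\le\hat\rho\le1$, and let $\rho_R(x)=R^{-d}\rho(x/R)$. Split a test function as $\psi=\psi_<+\psi_>$, with $\psi_<=\rho_R*\psi$. Then
\begin{equation}\label{split}
\|\partial\psi_>\|\le\|\partial\psi\|,\qquad\|\psi_>\|\le R\,\|\partial\psi\|,\qquad|\partial\psi_<|^2\le\rho_R*|\partial\psi|^2 .
\end{equation}
Tile the torus with cubes $B$ of side between $R$ and $2R$, and let $H_B$ be the root mean square of $|h|$ on $B$. The last inequality gives $\int|h|^2|\partial\psi_<|^2\le C\max_BH_B^2\,\|\partial\psi\|^2$. By \eqref{stream} and the Cauchy-Schwarz inequality,
\begin{equation}\label{long}
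|Q_A(\psi)-Q_A(\psi_>)|=|Q_A(\psi_<,\psi+\psi_>)|\le C_2\max_BH_B\,\|\partial\psi\|^2 ,
\end{equation}
with $C_2$ independent of $R$.

We localize $\psi_>$ by the IMS method \cite{CFKS}. Choose $O(V/R'^d)$ smooth real functions $\zeta_i$, each supported in a cube $B_i'$ of side $R'$, with $\sum_i\zeta_i^2=1$ and $\sum_i|\partial\zeta_i|^2\le C_3/R'^2$. Since $[\zeta\psi,\partial_\mu(\zeta\psi)]=\zeta^2[\psi,\partial_\mu\psi]$, we have
\begin{equation}\label{ims}
Q_A(\psi_>)=\sum_iQ_A(\zeta_i\psi_>),\qquad
\sum_i\|\partial(\zeta_i\psi_>)\|^2=\|\partial\psi_>\|^2+\int\sum_i|\partial\zeta_i|^2|\psi_>|^2 .
\end{equation}
Let $N_i$ be the supremum of $|Q_A(\eta)|$ over all $\eta$ supported in $B_i'$ with $\|\partial\eta\|=1$. Equations \eqref{split}--\eqref{ims} give
\begin{equation}
|Q_A(\psi)|\le\Big[\Big(1+C_3\frac{R^2}{R'^2}\Big)\max_iN_i+C_2\max_BH_B\Big]\|\partial\psi\|^2 .
\end{equation}
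If $C_3R^2/R'^2\le\delta$, it follows that $A\in\Omega$ whenever
\begin{equation}\label{local}
gN_i\le1-2\delta\quad\text{for all }i,\qquad gC_2H_B\le\delta\quad\text{for all }B .
\end{equation}
Both $N_i$ and $H_B$ are seminorms in $A$, and we estimate their tails with (G5).

The mean of $H_B$ is at most $\langle|h|^2\rangle^{1/2}$. It is the supremum of $\int f\cdot h$ over all $f$ supported in $B$ with $\|f\|^2=1/|B|$. Such $f$ satisfy $|\hat f|\le1$. Splitting the momenta at $|p|=1/R$, we bound the variance of $\int f\cdot h$ by $C\int_p|\hat f|^2/p^2\le CR^{2-d}$. Because $d>2$, we can fix $R$, independently of $g$, so that $P(gC_2H_B>\delta)\le e^{-S_*/g^2}$ for small $g$. We then fix $R'$.

The mean of $N_i$ is at most a constant $C(R')$, by \eqref{stream} and (G6). The variance of $Q_A(\eta)$ is the covariance of $h$ integrated against two copies of $[\partial_\mu\eta,\partial_\nu\eta]$, whose $L^1$ norm is bounded. This covariance converges uniformly on bounded sets in the thermodynamic limit. The variances therefore converge uniformly in $\eta$, and their limits are at most $1/(2S_*)$. Hence, in that limit and for small $g$,
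\begin{equation}
P(gN_i>1-2\delta)\le\exp\Big[-\frac{S_*}{g^2}\big(1-2\delta-gC(R')\big)^2\Big].
\end{equation}

The events \eqref{local} are symmetric and convex, and there are $O(V)$ of them. By (G4), $\E$ is at most a constant times the sum of the two failure probabilities. Letting $g\to0$ and then $\delta\to0$ gives $\limsup g^2\ln\E\le-S_*$. By \eqref{DeltaE} with $\lambda\downarrow1$, the same holds for $\Delta$. This proves (iv).

As an example, take $SU(2)$ with a fundamental Higgs field in $d=3$, so that $M^2=m^2$. Writing $h_{\mu\nu}=\epsilon_{\mu\nu\rho}b_\rho$, we get $Q_A(\psi)=2\int b\cdot\mathrm{cof}(\partial\psi)$, where the cofactor matrix obeys $|\mathrm{cof}(\partial\psi)|\le|\partial\psi|^2/\sqrt3$. At coinciding points $\langle b^a_\mu b^b_\nu\rangle=\delta^{ab}\delta_{\mu\nu}/(6\pi m)$. Minkowski's inequality gives $v\le2/(9\pi m)$, that is, $S_*\ge9\pi m/4$.

\subsection{The $d=3$ case}

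\subsubsection{An unbroken generator outside the centre}

Let $x\in\fh$ be a unit vector with $\alpha=|P_\fs x|>0$. Then $\Tr P_\fs D_0\ge2\alpha^2/p^2$. Using $D_0^{-1}\ge p^2P_\fs$ and \eqref{DleD0}, we get
\[
\Tr(1-D_0^{-1}D)\ge p^2\Tr P_\fs(D_0-D)\ge2\alpha^2-p^2\Tr P_\fs D .
\]
We integrate over $|p|<k$ and apply \eqref{ell}:
\begin{equation}
\Delta\ge\frac{\alpha^2k^3}{3\pi^2}-\frac{C_0k^4}{g^2}.
\end{equation}
The choice $k=\alpha^2g^2/(4\pi^2C_0)$ gives $\Delta\ge cg^6$. The other three bounds in (v) follow from \eqref{g6} and from \eqref{DeltaE} with $\lambda=2$. None of the constants depends on $m$.

\subsubsection{The spectral representation}

Let $\fh$ now be arbitrary. Suppose that $D(p)=\int\varrho(ds)/(p^2+s)$, with $\varrho$ a positive matrix-valued measure on $[0,\infty)$. We derive a contradiction from a superconvergence relation, in the spirit of \cite{OZ}.

Take a unit eigenvector $x$ of $M^2$ with eigenvalue $\mu^2$, and put $\varrho_x=x^T\varrho\,x$ and $t=p^2$. The function
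\[
\epsilon(t)=1-(t+\mu^2)\int\frac{\varrho_x(ds)}{t+s}
\]
is non-negative by \eqref{DleD0}. By \eqref{g6} and \eqref{DeltaE}, $\Delta$ is finite, so $\int^\infty t^{1/2}\epsilon(t)\,dt<\infty$.

As $t\to\infty$, $\epsilon$ tends to $1-\int\varrho_x$. Hence $\varrho_x$ is a probability measure. By monotone convergence, $t\,\epsilon(t)$ then tends to $\int s\,\varrho_x(ds)-\mu^2$, and integrability forces this limit to vanish as well. Jensen's inequality now gives $x^TDx\ge1/(t+\mu^2)$, so $\epsilon=0$.

Thus the non-negative matrix $D_0-D$ has zero diagonal in an eigenbasis of $M^2$, and must vanish. This contradicts \eqref{deficit} and completes the proof of (iii).

\section{The no-pole restriction for an arbitrary group}\label{nopole}

\subsection{The gap equation and the gluon propagator}

To compare with \cite{Justo}, we turn to the second-order condition. For an orthonormal basis $e_a$ of $\fg$ and a symmetric matrix $X$, put $\mathcal T(X)_{ab}=X_{cd}\,[e_c,e_a]\cdot[e_d,e_b]$. This map preserves positivity and satisfies $\tr W\mathcal T(X)=\tr X\mathcal T(W)$. Gribov's form factor is the left side of \eqref{formfactor} at $k=0$, averaged over $\mu$. As a matrix it reads
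\begin{equation}
\sigma(A)=\frac{g^2}{d}\,\mathcal T\Big(\int_p\frac{\tilde A_\mu\tilde A_\mu^\dagger}{p^2}\Big).
\end{equation}
We replace $\Omega$ by $\Omega'=\{\sigma(A)\le1\}$. This set is convex and translation invariant, and it implies \eqref{ell}. The bound \eqref{second} and statement (ii) therefore carry over with the same proofs.

For a matrix multiplier $W\ge0$ define
\begin{equation}
\Gamma=\frac{2g^2}{d}\mathcal T(W),\qquad D_W=\Big(p^2+M^2+\frac\Gamma{p^2}\Big)^{-1},\qquad
\bar\sigma=\frac{d-1}{d}g^2\,\mathcal T\Big(\int_p\frac{D_W}{p^2}\Big),
\end{equation}
\begin{equation}
F(W)=\frac{d-1}2\int_p\ln\det\Big(1+\frac{D_0\Gamma}{p^2}\Big)-\tr W .
\end{equation}
In the thermodynamic limit the first term of $F$ is continuous, strictly concave in $\Gamma$, and of sublinear growth. So $F$ has a maximum on the cone $W\ge0$, and all maximizers give the same $\Gamma$. By monotone convergence, the derivative in a direction $W'\ge0$ is $\tr W'(\bar\sigma-1)$, possibly $+\infty$. The derivative along $W$ vanishes at a maximum. By concavity, the maximizers are thus exactly the solutions of
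\begin{equation}\label{gap}
W\ge0,\qquad\bar\sigma\le1,\qquad\tr W(1-\bar\sigma)=0 .
\end{equation}

Let us check that this saddle point is exact. If $P_W$ is the Gaussian measure with propagator $D_W$, then in finite volume
\begin{equation}\label{tilt}
dP=e^{V[\tr W(\sigma-1)-F(W)]}\,dP_W .
\end{equation}
On $\Omega'$ this gives $\E\ge F(W)$. For the converse, let $W$ solve \eqref{gap} and put $W_\varepsilon=W+\varepsilon1$. The matrix $\mathcal T(1)$ is positive definite on $\fs$, so the $\fs$-block of the propagator decreases strictly and $\bar\sigma_\varepsilon<1$. Under $P_{W_\varepsilon}$ the matrix $\sigma$ has variance $O(1/V)$, and so concentrates at $\bar\sigma_\varepsilon$. By \eqref{tilt},
\[
\limsup\E\le F(W_\varepsilon)+\tr W_\varepsilon(1-\bar\sigma_\varepsilon),
\]
and the right side tends to $F(W)$ as $\varepsilon\to0$.

The conditioned measure consequently has density at most $e^{o(V)}$ relative to $P_W$. Under $P_W$, averages of $\tilde A\tilde A^\dagger$ over a bounded momentum region away from $p=0$ have tails exponentially small in $V$. They therefore have the same limit in both measures.

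In summary, for every group and representation, $\E=\max F$ and $D=D_W$, with $\Gamma$ uniquely fixed by \eqref{gap}. In particular $\E$ is finite, and (i) holds for $\Omega'$ too.

\subsection{The poles}

The signs of the residues follow from a standard linearization of matrix polynomials \cite{GLR}. Write $\Gamma=BB^T$, where $B$ has $r=\operatorname{rank}\Gamma$ independent columns. Then $D_W$ is the upper left block of $(p^2+H)^{-1}$, with
\[
H=\begin{pmatrix}M^2&B\\-B^T&0\end{pmatrix},\qquad J=\begin{pmatrix}1_n&0\\0&-1_r\end{pmatrix},\qquad(JH)^T=JH .
\]
Assume that $H$ is diagonalizable, which excludes the parameter values where poles merge into one of higher order.

If the columns of $U$ span a real eigenspace, its spectral projector is $U(U^TJU)^{-1}U^TJ$. No eigenvector has a vanishing upper block, because $B$ is injective. The residue of $D_W$ therefore has as many positive and negative eigenvalues as $U^TJU$. Eigenspaces are $J$-orthogonal unless their eigenvalues are conjugate, and a non-real pair contributes equally to both signs of $J$.

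Let $n_\pm$ count the real modes with positive and negative residue, and let $n_c$ count the conjugate pairs, all with multiplicity. We obtain $n_++n_c=n$ and $n_-+n_c=r$, so that
\begin{equation}\label{index}
n_+-n_-=\dim\ker\Gamma .
\end{equation}
By the definition of $\mathcal T$, $\ker\Gamma$ is the centralizer in $\fg$ of the range of $W$.

\section{The $SU(2)$ and electroweak models}\label{models}

Consider $SU(2)\times U(1)$ with $W$-boson mass $m$, Weinberg angle $\theta$ and $m_Z=m/\cos\theta$. Uniqueness and the unbroken $U(1)$ force $W=\mathrm{diag}(\omega/2,\omega/2,\beta,0)$. The entries of $\Gamma$ are then $\Gamma_1=\Gamma_2=\frac{2g^2}d(\beta+\frac\omega2)$ and $\Gamma_3=\frac{2g^2}d\omega$, and
\begin{equation}
D_{11}=\frac{p^2}{p^4+m^2p^2+\Gamma_1},\qquad
D_{33}=\frac{p^2(p^2+m_Z^2\sin^2\theta)}{p^6+m_Z^2p^4+\Gamma_3(p^2+m_Z^2\sin^2\theta)},
\end{equation}
as in \cite{Justo}. The fundamental $SU(2)$ model is the case $\theta=0$. The adjoint model is the limit $\theta\to\pi/2$ at fixed $m$.

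Put $I_a=\frac{2(d-1)}dg^2\int_pD_{aa}/p^2$. The two form factors of \cite{Justo} are $\bar\sigma_{\rm diag}=I_1$ and $\bar\sigma_{\rm off}=(I_1+I_3)/2$. At $\omega=0$,
\begin{equation}\label{D33}
D_{33}=\frac{\cos^2\theta}{p^2+m_Z^2}+\frac{\sin^2\theta}{p^2},
\end{equation}
and $I_3$ diverges for $\theta>0$. In that case $\omega>0$ at all couplings, and \eqref{gap} leaves two branches:
\begin{itemize}
\item[(A)] $\Gamma_3=2\Gamma_1$ and $I_1+I_3=2$, valid when $I_1\le1$;
\item[(B)] $I_1=I_3=1$, valid when $\Gamma_3\le2\Gamma_1$.
\end{itemize}

\subsection{The Higgs field in the adjoint representation}

In $d=3$, with $\kappa=g^2/3\pi$, one has $I_1=\kappa(m^2+2\sqrt{\Gamma_1})^{-1/2}$ and $I_3=\kappa(2\sqrt{\Gamma_3})^{-1/2}$. Branch (B), which \cite{Justo} uses for all $m$, is valid only for $m^2\le(1-2^{-1/2})\kappa^2$. The off-diagonal poles become real on branch (A), when $2\sqrt{\Gamma_1}=m^2$. This happens at $m=(2^{-1/2}+2^{-1/4})\kappa/2$.

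In $d=4$, put $\Lambda_G^2=\Lambda^2e^{-32\pi^2/3g^2}$ and drop terms suppressed by powers of $\Lambda$. The variable $b$ of \cite{Justo} is $m^2/2\Lambda_G^2$. For complex poles write $m^2=2\sqrt{\Gamma_1}\cos\varphi$. Then
\[
I_1=1-\frac{3g^2}{32\pi^2}\Big(\ln\frac{\sqrt{\Gamma_1}}{\Lambda_G^2}+\varphi\cot\varphi\Big),\qquad
I_3=1-\frac{3g^2}{32\pi^2}\ln\frac{\sqrt{\Gamma_3}}{\Lambda_G^2}.
\]
Branch (B) therefore ends at
\begin{equation}
b_c=\frac{\cos\varphi_c}{\sqrt2}\approx0.18,\qquad\varphi_c\cot\varphi_c=\tfrac12\ln2,
\end{equation}
where it coincides with branch (A). In \cite{C4,Justo} it is followed up to $b=1/2$. For $b_c<b<1/2$, however, it has $\beta<0$, which is not an admissible multiplier for the constraint. The jump of the vacuum energy reported at $b=1/2$ comes from this late change of branch.

\subsection{The electroweak theory}

Regions I and II of \cite{E3,E4,Justo} have $\omega=0$ and a massless photon. They were obtained with the free propagator $D_{33}=1/(p^2+m_Z^2)$, see eq.~(13b) of \cite{E3} and eq.~(10a) of \cite{E4}. This omits the photon term in \eqref{D33}. For $\theta>0$ those two regions are absent, and the neutral sector has three poles at all couplings. By \eqref{index}, either all are real, with two positive residues and one negative, or one is real with positive residue and the other two are complex. These are regions III and IV, whose residues were found numerically in \cite{E3,E4}.

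The boundary between them can be given exactly. A pole at $p^2=-m_Z^2y$ satisfies
\begin{equation}
\frac{\Gamma_3}{m_Z^4}=\frac{y^2(1-y)}{y-\sin^2\theta}.
\end{equation}
The right side is positive only for $\sin^2\theta<y<1$, where it runs from $+\infty$ to $0$. Its stationary points there are
\begin{equation}
y_\pm=\tfrac14\Big(1+3\sin^2\theta\pm\cos\theta\sqrt{1-9\sin^2\theta}\Big).
\end{equation}
Three distinct real poles occur exactly when $y_\pm$ are real and $\Gamma_3/m_Z^4$ lies strictly between the values at $y_-$ and $y_+$. The tip of region III, left unresolved in \cite{Justo}, is thus at $\sin\theta=1/3$ in both dimensions, with a triple pole at $p^2=-m_Z^2/3$.

\section{Conclusion}\label{concl}

We restricted the quadratic Yang-Mills $+$ Higgs measure to the exact Gribov region, for every compact non-Abelian group. The outcome depends on whether the unbroken algebra is central. If it is, the Yukawa propagator is recovered at weak coupling, up to a correction whose exponent is the least action on the horizon. The no-pole approximation misses this correction, since it gives $\Gamma=0$ there. If it is not, the non-central massless poles disappear, and in three dimensions the effect of the horizon stays of order $g^6$ at any Higgs condensate. In neither case is there a first-order transition in $\nu$.

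In three dimensions spectral positivity fails at all couplings. Its failure alone therefore cannot separate the confined regime from the Higgs regime in this model. The regimes differ in the size of $\Delta$.

The loss of the electroweak photon pole should not be read as a prediction of a photon mass. The hypercharge field strength is gauge invariant, and a complete gauge fixing cannot change its correlator. We interpret (ii) as a limitation of the expansion around a uniform Higgs field inside $\Omega$, although we have not proved this. For the exact region we have also not determined $D(0)$, the complex singularities of $D$, or whether the thermodynamic limit is unique. The removal of the cutoff in four dimensions and the inclusion of interactions remain open.

\end{document}
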